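# Relaxation time of reversible coagulation–fragmentation processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the spectral gap of the reversible coagulation–fragmentation process on partitions of $N$, for a wide class of parameter functions and rates. In the expansive case the relaxation time has the order of the longest mean lifetime of a group. We also prove a logarithmic Sobolev inequality which is sharp in the thermodynamic limit, and deduce a linear entropy–entropy production inequality for the coagulation–fragmentation equation. The method converts Khintchine's local limit theorem into an entropy inequality, which is then iterated along random halvings of the system.

## 1. Introduction and summary

This paper is motivated by the question of how fast a reversible coagulation–fragmentation process (CFP) approaches its equilibrium. The setting is that of [1] and [2].

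Let $\Omega_N$ be the set of partitions $\eta=(n_1,n_2,\dots)$ of $N$, where $n_j$ counts the groups of size $j$. Each pair of groups of sizes $i,j$ merges at rate $\psi(i,j)$. Each group of size $i+j$ splits into the ordered pair $(i,j)$ at rate $\frac12\phi(i,j)$. The rates are positive and symmetric, and
$$\psi(i,j)a_ia_j=\phi(i,j)a_{i+j}$$
for a positive parameter function $a$. The process is then reversible with respect to
$$\mu_N(\eta)=\frac{W_a(\eta)}{c_N},\qquad W_a(\eta)=\prod_j\frac{a_j^{n_j}}{n_j!},\qquad c_N=\sum_{\eta\in\Omega_N}W_a(\eta).$$

Write $e_x$ for a single group of size $x$, and put $\nabla_{xy}f(\zeta)=f(\zeta+e_x+e_y)-f(\zeta+e_{x+y})$. The Dirichlet form of the process is
$$\mathcal E(f)=\frac1{2c_N}\sum_{x,y\ge1}\psi(x,y)a_xa_y\sum_{\zeta\in\Omega_{N-x-y}}W_a(\zeta)\big(\nabla_{xy}f(\zeta)\big)^2. \tag{1.1}$$
With $\operatorname{Ent}F=E(F\log F)-EF\log EF$, the relaxation time (the inverse spectral gap) and the logarithmic Sobolev time are
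$$t_{\rm rel}=\sup_f\frac{\operatorname{Var}f}{\mathcal E(f)},\qquad t_{\rm LS}=\sup_f\frac{\operatorname{Ent}f^2}{\mathcal E(f)}.$$

The equilibrium itself is well understood when $a_j$ behaves like $j^{p-1}$. Freiman and Granovsky [2] found the asymptotics of $c_N$ in the expansive case $p>0$, and the sizes of the groups are described in [3], [4]. For $p=0$ and $p<0$ see [5] and [6].

Much less is known about the dynamics. To our knowledge, the order of $t_{\rm rel}$ has been found only in solvable cases. One is the random transposition chain and its Ewens deformation [7], [8], [9]. Another is the family of Granovsky and Erlihson [10], in which the number of groups is a birth and death process. A different model, in which only neighbours on a line can merge, is treated in [11].

We put $A_j=ja_j$ and assume that, for some constants $\kappa,p_0,p_1,p_2>0$, all $i$, and all $j\le k$,
$$\kappa^{-1}\Big(\frac kj\Big)^{p_1}\le\frac{A_k}{A_j}\le\kappa\Big(\frac kj\Big)^{p_2},\qquad \kappa^{-1}\le a_1\le\kappa N, \tag{A}$$
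$$\frac{\psi(i,k)}{\psi(i,j)}\le\kappa\,\frac kj,\qquad \frac{\psi(i,k)A_k}{\psi(i,j)A_j}\ge\kappa^{-1}\Big(\frac kj\Big)^{p_0}. \tag{K}$$
No smoothness is required, and $a,\psi$ may depend on $N$. The conditions hold, in particular, when
$$a_j\asymp j^{p-1},\qquad \psi(i,j)\asymp\min(i,j)^\alpha\max(i,j)^\beta, \tag{1.2}$$
with $p>0$ and $-p<\alpha,\beta\le1$. This includes the constant, additive and multiplicative kernels, and also the case $\phi\equiv1$.

As in [2], let $\sigma_N$ solve $\sum_{k\le N}ka_ke^{-k\sigma_N}=N$. Define
$$v(j)=\frac12\sum_{i<j}\phi(i,j-i),\qquad \lambda(j)=v(j)+\sum_{k\le N}\psi(j,k)a_ke^{-k\sigma_N}.$$
Thus $1/\lambda(j)$ is the mean-field value of the lifetime of a group of size $j$ at equilibrium. Our main result, Theorem 1, is the formula
$$t_{\rm rel}\asymp\max_{1\le j\le N}\frac1{\lambda(j)}. \tag{1.3}$$
For the family (1.2), in the range just stated, it gives
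$$\frac1{t_{\rm rel}}\asymp\begin{cases}N^{(p+\beta+\min(\alpha,0))/(p+1)},&\alpha+\beta+p\ge0,\\ N^{\alpha+\beta+p},&\alpha+\beta+p<0.\end{cases} \tag{1.4}$$

We obtain three further results.

(i) Theorem 2 bounds $t_{\rm LS}$ from both sides. In the thermodynamic limit the bounds match. There the spectral gap stays bounded away from zero if and only if $\inf_{j\ge2}v(j)>0$, and $t_{\rm LS}$ stays bounded if and only if $\inf_{j\ge2}v(j)/j>0$.

(ii) Under the last condition, the relative entropy of the limiting nonlinear equation is at most a constant times its entropy production, for all states of given mass (Corollary 1). This is the analogue of Cercignani's conjecture. Such inequalities were proved by Aizenman and Bak [12] for constant rates, and by Cañizo, Einav and Lods [13] for the Becker–Döring equations with linear rates.

(iii) Theorem 3 finds $t_{\rm rel}$ when $p\le0$, $\alpha\ge0$ and $0<\beta\le1$. Together with (1.4), it shows that the kernels $i+j$ and $ij$ have $t_{\rm rel}\asymp1/N$ for every real $p$.

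## 2. Description of the method and its origins

Khintchine's method, as used in [2], represents $\mu_N$ by independent Poisson variables conditioned on their weighted sum, and applies a local limit theorem. One consequence, noted in [2], is that the counts $n_j$ become uncorrelated. We prove a quantitative version of this fact for entropy. It shows that revealing a random half of the groups removes hardly more than half of the entropy, or variance, of any function. Repeated halving leads to a system with boundedly many groups on average, which can be treated directly. Groups too large for the local limit theorem are removed before each halving, at a cost controlled by their fragmentation.

Recursions in the size of a conservative system go back to Lu and Yau [14] and, for Kac's walk, to Janvresse [15] and Carlen, Carvalho and Loss [16]. Caputo [17] combined the latter approach with local limit expansions. Inequalities of the type of our Lemma 4 are known as entropic independence [18], and the revealing procedure is a localization scheme in the sense of Chen and Eldan [19]. In the present problem the number of groups is random, their typical size may diverge, and one group may hold almost all of the mass.

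In Sections 2–5 we assume (A) and (K). The letters $\gamma,C$ denote positive constants which may change from line to line. They, and the constants implied by $\asymp$, depend only on $\kappa,p_0,p_1,p_2$. We take $N$ larger than such a constant.

Let $L$ be the least integer with $LA_L\ge N$, and put
$$M=N/L,\qquad \ell=\log(3L).$$
Here $L$ and $M$ are the typical size and the typical number of groups. By (A), $A_L\asymp M$ and $M\ge\gamma L^{p_1}$, so that $M\to\infty$ with $N$. Also, for fixed $T>0$ and $i\ge0$,
$$A_x\le CM\big((x/L)^{p_1}+(x/L)^{p_2}\big),\qquad \sum_xx^ia_xe^{-Tx/L}\le C_{T,i}\,ML^i. \tag{2.1}$$
Call a pair $(x,y)$ *balanced* if $x/2\le y\le2x$. For $z\ge2$, (A) gives
$$\sum_{x+y=z}a_xa_y\ \asymp\sum_{\substack{x+y=z\\ \text{balanced}}}a_xa_y\ \asymp\ A_za_z. \tag{2.2}$$

We write $|\eta|$ for the mass of a partition and $\#\eta$ for its number of groups. For nonnegative weights $b$ with $b_1>0$, define $W_b$, $c_m(b)$ and $\mu_{b,m}=W_b/c_m(b)$ as above. Under $\mu_{b,m}$,
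$$E(n_xG)=\frac{b_x}{c_m(b)}\sum_{\zeta\in\Omega_{m-x}}W_b(\zeta)G(\zeta+e_x). \tag{2.3}$$

The *system* $(s,X,m)$ is the measure $\mu_{b,m}$ with $b_x=sa_x1\{x\le X\}$. Its *density* is $\rho=m/(sN)$. For a kernel $\chi\ge0$ and a function $f$ defined on all of $\Omega_m$, put
$$\mathcal D[\chi](f)=\frac{s}{c_m(b)}\sum_{x,y\ge1}\chi(x,y)a_xa_y\sum_{\zeta\in\Omega_{m-x-y}}W_b(\zeta)\big(\nabla_{xy}f(\zeta)\big)^2.$$
Only the groups of $\zeta$ are subject to the truncation at $X$. The system $(1,N,N)$ is $\mu_N$, and for it $\mathcal D[\psi]=2\mathcal E$. We omit the argument $f$ when it is clear.

**Lemma 1.** *Let $\eta$ have the law of the system $(s,X,m)$, and let $0<s'\le s$ and $1\le X'\le X$. Hide each group of size at most $X'$ independently with probability $s'/s$, and let $\xi$ consist of the groups that are not hidden. Given $\xi$, the hidden groups form the system $(s',X',m-|\xi|)$. If $\mathcal D_\xi$ is the form of this system evaluated at $f(\xi+\cdot)$, then*
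$$E\,\mathcal D_\xi[\chi]=\frac{s'}s\,\mathcal D[\chi](f). \tag{2.4}$$

**Proof.** Put $b'_x=s'a_x1\{x\le X'\}$. The probability that $\xi$ is revealed and $\zeta$ is hidden equals $W_{b-b'}(\xi)W_{b'}(\zeta)/c_m(b)$. This proves the first claim, and shows that $\xi$ has probability $W_{b-b'}(\xi)c_{m-|\xi|}(b')/c_m(b)$. Now (2.4) follows from $\sum_{\xi+\zeta=\zeta'}W_{b-b'}(\xi)W_{b'}(\zeta)=W_b(\zeta')$. ∎

## 3. Proof of the local limit estimates

Let $Z_x$ be independent Poisson variables with means $r_x$, finitely many of which are nonzero. Put $Y=\sum_xxZ_x$. Khintchine's representation is
$$P(w):=\Pr(Y=w)=e^{-\sum r_x}c_w(r).$$
We need estimates of $P$ that hold for irregular $r$, and with no relation between the number of summands and their size.

**Lemma 2.** *Let $B=L\sqrt H\le m/4$. Suppose that, for some $\kappa_1\ge1$:*

*(a) $r_x\ge H/(\kappa_1L)$ for at least nine tenths of the integers $x\in(L,3L]$;*

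*(b) for some integer $1\le J\le\sqrt H$ we have $\|(xr_x)_x\|_{J/(J-1)}^J\le(\kappa_1m)^J/L$, and $(J-1)x\le m/4$ whenever $r_x>0$.*

*If $H$ is large enough, then $P(w)\le C/B$ for $w\ge m/2$. Suppose also that*

*(c) $|\sum xr_x-m|\le B$, $\ \sum x^2r_x\le\kappa_1B^2$ and $\sum x^3r_x\le\kappa_1\omega B^3$, where $H^{-1/2}\le\omega\le\omega_0$ and $\omega_0$ is a small constant.*

*Then $P(m)\ge\gamma/B$. Moreover, with $u_x=(x+L)/B$, for $1\le x,y\le\omega B$ we have*
$$\Big|\frac{P(m-x)}{P(m)}-1\Big|\le Cu_x, \tag{3.1}$$
$$\Big|\frac{P(m-x-y)P(m)-P(m-x)P(m-y)}{P(m)^2}-\vartheta\frac{xy}{B^2}\Big|\le C\omega u_xu_y, \tag{3.2}$$
*where $|\vartheta|\le C$ and $\vartheta$ does not depend on $x,y$. In this lemma the constants depend only on $\kappa_1$.*

**Proof.** Regard the $Z_x$ as the counts of a Poisson process, possibly marked. If an event $\mathcal B$ is preserved by deleting points, then size biasing gives
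$$w\Pr(Y=w,\mathcal B)\le\sum_xxr_x\Pr(Y=w-x,\mathcal B).$$
Iterate this $J$ times, and bound the resulting $J$-fold convolution by Young's inequality. By (b) alone,
$$\Pr(Y=w,\mathcal B)\le(4\kappa_1)^JL^{-1}\Pr(\mathcal B),\qquad w\ge m/2. \tag{3.3}$$

Let $S$ be the set of integers in (a). Split off an independent Poisson process of intensity $H/(\kappa_1L)$ on $S$. Its number of points $\mathcal N$ has mean $\Lambda\ge H/\kappa_1$. Its points are uniform on $S$; call their characteristic function $\varphi_S$. Each $d\in\{1,\dots,L\}$ is a difference of two elements of $S$ in at least $0.6L$ ways. Hence
$$1-|\varphi_S(t)|^2\ge\frac\gamma L\sum_{d\le L}(1-\cos dt)\ge\gamma,\qquad 1/L\le|t|\le\pi.$$
By Parseval's identity, $\int_{-\pi}^\pi|\varphi_S|^2\le C/L$.

Take $\mathcal B=\{\mathcal N<\Lambda/2\}$. Then $\Pr(\mathcal B)\le e^{-\Lambda/8}$ and $|E(e^{itY};\mathcal B^c)|\le|\varphi_S(t)|^{\Lambda/2}$. Put $\varphi(t)=Ee^{itY}$ and, for real $w$,
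$$\tilde P(w)=\frac1{2\pi}\int_{-1/L}^{1/L}\varphi(t)e^{-itw}\,dt.$$
Use (3.3) on $\mathcal B$ and Fourier inversion on $\mathcal B^c$. The preceding bounds give
$$|P(w)-\tilde P(w)|\le e^{-\gamma H}/B\qquad\text{for integers }w\ge m/2. \tag{3.4}$$

By (a), $|\varphi(t)|\le e^{-\gamma B^2t^2}$ for $|t|\le1/L$. Therefore $|\tilde P^{(i)}|\le CB^{-i-1}$ for $0\le i\le3$, and the first claim follows.

Under (c) we have $\operatorname{Var}Y\asymp B^2$ and
$$\varphi(t)=\exp\big(itEY-\tfrac12t^2\operatorname{Var}Y+O(\omega B^3|t|^3)\big).$$
Hence $\tilde P(m)$ differs by $o(1/B)$, uniformly as $\omega\to0$, from the corresponding normal density at $m$. As $|EY-m|\le B$, both $\tilde P(m)$ and $P(m)$ are at least $\gamma/B$. The bound on $\tilde P'$ gives (3.1).

Finally, the function $\tilde P(m-x-y)\tilde P(m)-\tilde P(m-x)\tilde P(m-y)$ vanishes when $xy=0$. Its mixed derivative in $x,y$ is
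$$\tilde P''(m)\tilde P(m)-\tilde P'(m)^2+O(\omega B^{-4}).$$
Integration gives (3.2). The error from (3.4) is absorbed, since $\omega u_xu_y\ge H^{-3/2}$. ∎

We now choose the free parameter, as in [2].

**Lemma 3.** *Consider a system $(s,X,m)$ with $1/8\le\rho\le4$, such that $H=sM$ and $X/L$ exceed a large constant. Define $q_x=b_xe^{-\sigma x}$ by $\sum xq_x=m$. Then $\sigma\asymp1/L$,*
$$xq_x\le CH,\qquad \sum x^iq_x\le CHL^i\quad(0\le i\le3),\qquad q_x\ge\gamma H/L\quad(L<x\le3L), \tag{3.5}$$
*and Lemma 2 applies to $r=q$, for any $\omega\in[H^{-1/2},\omega_0]$. In particular, with $\bar q_x=En_x$,*
$$|\bar q_x-q_x|\le Cu_xq_x\le q_x/2\quad(x\le\omega_0B),\qquad \frac{c_{m-x}(b)}{c_m(b)}\asymp1\quad(x\le L). \tag{3.6}$$

**Proof.** For $2\le T\le X/L$, (A) gives $\sum_xA_xe^{-Tx/L}\le CN/T$ and $\sum_{x\le TL}A_xe^{-x/(TL)}\ge\gamma TN$, with constants independent of $T$. Hence $\sigma\asymp1/L$, and (3.5) follows from (A) and (2.1). Thus (a)–(c) hold with $J=1$.

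We have $c_{m-x}(b)/c_m(b)=e^{-\sigma x}P(m-x)/P(m)$. So (3.6) follows from (2.3) and (3.1), after decreasing $\omega_0$ if necessary. ∎

The next lemma is the entropic form of the asymptotic independence of the counts. It is essential that its constant is close to $1$. Put $\Phi(g)=(1+g)\log(1+g)-g$.

**Lemma 4.** *In the setting of Lemma 3, let $\omega=X/B$ be small enough. For $F>0$ with $EF=1$, define $g_x$ by $E(Fn_x)=(1+g_x)\bar q_x$, $x\le X$. Then*
$$I:=\sum_{x\le X}\bar q_x\Phi(g_x)\le(1+C\omega^{1/4})\operatorname{Ent}F.$$

**Proof.** Let $J=\lfloor\sqrt H\rfloor$, $\theta=1-1/J$ and $1+h_x=(1+g_x)^\theta$. We shall use the elementary bounds
$$|h_x|\le|g_x|\le C\big(\Phi(g_x)^{1/2}+\Phi(g_x)\big),\qquad 0\le\theta g_x-h_x\le C\Phi(g_x). \tag{3.7}$$
For $0\le\tau\le1$ put $r^\tau_x=q_x(1+\tau h_x)$ and $Z(\tau)=\log c_m(r^\tau)$. Let $P_\tau$ be the function $P$ for the means $r^\tau$. Then $Z'(0)=\sum\bar q_xh_x$.

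Apply the inequality $E(FG)\le\operatorname{Ent}F+\log Ee^G$ to $G=\sum n_x\log(1+h_x)$. Here $\log Ee^G=Z(1)-Z(0)$, while
$$E(FG)=\theta I+\theta\sum\bar q_xg_x\ge\theta I+Z'(0).$$
Consequently
$$\theta I\le\operatorname{Ent}F+R,\qquad R=Z(1)-Z(0)-Z'(0).$$
Since $1-\theta\le2\omega$, it suffices to prove that $R\le C\omega^{1/4}I$.

We first check the hypotheses of Lemma 2 for $r^\tau$. Conservation of mass gives
$$\sum x\bar q_xg_x=0, \tag{3.8}$$
and so $\sum xq_x(1+g_x)\le2m$. By (3.5),
$$\|(xr^1_x)\|_{1/\theta}^J=\Big(\sum(xq_x)^{1/\theta}(1+g_x)\Big)^{J-1}\le CH(2m)^{J-1}.$$
The same bound holds for $r^0$, and hence for all $r^\tau$. Also $JX\le\omega HL\le m/4$. Thus (b) always holds.

At most $CIL/H$ integers $x\in(L,3L]$ have $g_x<-1/2$, and $r^\tau_x\ge q_x/2$ for the others. Thus (a) holds if $I\le\gamma_0H$, for a small constant $\gamma_0$.

Finally, $\sum u_x^2q_x\le C$ and $u_x\le2\omega$. So (3.7) and the Cauchy–Schwarz inequality give
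$$\Delta:=\sum u_xq_x|g_x|\le C(\sqrt I+\omega I).$$

**Case $I\le\omega^{-1/2}$.** Here $I\le\gamma_0H$ and $\Delta\le C\sqrt I$. By (3.8),
$$\sum xq_xh_x=\sum xq_x(h_x-\theta g_x)+\theta\sum x(q_x-\bar q_x)g_x.$$
Therefore
$$B^{-1}\Big|\sum xq_xh_x\Big|\le C\omega(I+\Delta)\le C\omega^{3/4}\sqrt I\le1.$$
Also $\sum x^2r^\tau_x\le(C+\omega\Delta)B^2\le CB^2$, and all sizes are at most $\omega B$. So (c) holds. Since $\partial c_m(r)/\partial r_x=c_{m-x}(r)$,
$$Z''(\tau)=\sum_{x,y}q_xh_xq_yh_y\,\frac{P_\tau(m-x-y)P_\tau(m)-P_\tau(m-x)P_\tau(m-y)}{P_\tau(m)^2}.$$
By (3.2), $|Z''(\tau)|\le C\omega^{3/2}I+C\omega\Delta^2\le C\omega I$. Hence $R\le C\omega I$.

**Case $I>\omega^{-1/2}$.** Here $\Delta\le C\omega^{1/4}I$, and by (3.6),
$$R=\log\frac{P_1(m)}{P_0(m)}+\sum(q_x-\bar q_x)h_x\le\log\frac{P_1(m)}{P_0(m)}+C\Delta.$$
Recall that $P_0(m)\ge\gamma/B$. If $I\le\gamma_0H$, then $P_1(m)\le C/B$, and the logarithm is at most $C\le C\omega^{1/2}I$. If $I>\gamma_0H$, apply (3.3) to the sure event. The logarithm is then at most $C\sqrt H\le C\omega I$. ∎

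## 4. Proof of the two basic inequalities

For $k\ge0$ put
$$s_k=2^{-k},\qquad M_k=s_kM,\qquad X_k=LM_k^{1/(2+p_1)},\qquad \epsilon_k=M_k^{-p_1/(16+8p_1)},\qquad \delta_k=\sum_{j<k}\epsilon_j,$$
and let $X_{-1}=N$. Note that $X_k/(L\sqrt{M_k})=\epsilon_k^4$. A *system of level $k$* is a system $(s_k,X_{k-1},m)$. Thus $\mu_N$ has level $0$ and density $1$.

Let $M_*$ be a large constant, and let $k_*$ be the last $k$ with $M_k\ge M_*$. We consider only $k\le k_*$. The constants in Lemmas 5 and 6 do not depend on $M_*$. We fix $M_*$ so large that all $\epsilon_k$ and $L/X_k$ are small in terms of these constants, and $\delta_k\le1/4$. Later constants may depend on $M_*$.

With $z=x+y$ and $i\in\{0,1\}$, we use the kernels
$$\chi_+=\frac zN1\{z\le4M_*L\},\qquad \chi_c=\frac1M1\{z\le4M_*L\},\qquad \chi_i=\frac{(z/L)^i}{A_z}1\{(x,y)\text{ balanced},\ z>L\}.$$
Let $\chi_{i,k}=\chi_i1\{X_k/3<z\le X_{k-1}\}$. Since the $X_k$ decrease geometrically,
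$$\sum_k\chi_{i,k}\le C\chi_i. \tag{4.1}$$

**Lemma 5.** *In a system $(s_k,X_k,m)$ with $1/4\le\rho\le2$, reveal each group independently with probability $1/2$. Let $\xi$ be the revealed part, and let $\rho'$ be the density of the hidden system, which has level $k+1$. For $F\ge0$,*
$$\operatorname{Ent}F\le2(1+C\epsilon_k)\,E\big[\operatorname{Ent}(F\mid\xi);\ |\rho'-\rho|\le\epsilon_k\big].$$
*The same inequality holds for the variance of any function.*

**Proof.** We may assume that $F>0$ and $EF=1$. Reveal the groups at independent exponential times of mean $1$, up to time $T=\log2$. Let $\xi_t$ be the part revealed by time $t$, and let $\mathcal F_t$ be its history. As in Lemma 1, given $\mathcal F_t$ the hidden part is the system $(e^{-t}s_k,X_k,m-|\xi_t|)$. Call its density $\rho_t$, and let $\tau$ be the first time at which $|\rho_t-\rho|>\epsilon_k$.

Given the whole partition $\eta$, the process $\rho_t$ is a martingale. Its variance at time $T$ is
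$$\frac{\sum x^2n_x}{(s_kN)^2}\le\frac{2X_k}{s_kN}\le2M_k^{-1/2}\le2\epsilon_k^3.$$
By Doob's inequality,
$$\Pr(\tau\le T\mid\eta)\le2\epsilon_k\qquad\text{for every }\eta. \tag{4.2}$$

Put $F_t=E(F\mid\mathcal F_t)$ and $\mathcal H_t=\operatorname{Ent}(F\mid\mathcal F_t)$. Let $\bar q_x,g_x,I_t$ be the quantities of Lemma 4 for the hidden system and the function $F(\xi_t+\cdot)/F_t$. A group of size $x$ is revealed at rate $\bar q_x$, and the martingale $F_t$ is then multiplied by $1+g_x$. So $F_t\log F_t$ has drift $F_tI_t$, and $\mathcal H_t$ has drift $-F_tI_t$.

Before $\tau\wedge T$, Lemma 4 gives $F_tI_t\le(1+C\epsilon_k)\mathcal H_t$. Hence $e^{(1+C\epsilon_k)t}\mathcal H_t$, stopped at $\tau\wedge T$, is a submartingale. It follows that
$$\operatorname{Ent}F\le2^{1+C\epsilon_k}\big(E[\mathcal H_T;\tau>T]+E[\mathcal H_\tau;\tau\le T]\big).$$
Now $\mathcal H_\tau\le E(\Phi(F-1)\mid\mathcal F_\tau)$, and $\Phi\ge0$. By (4.2), the last expectation is at most $2\epsilon_kE\Phi(F-1)=2\epsilon_k\operatorname{Ent}F$. It can therefore be absorbed in the left side.

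For the variance, take $F=1+\varepsilon f$ and let $\varepsilon\to0$. ∎

Next we estimate the contribution of the large groups.

**Lemma 6.** *In a system of level $k$ with $\rho\le2$, put $U_i=\sum_{x>X_k}(x/L)^in_x$ for $i=0,1$. There is a constant $C_1$ such that, for every $g$,*
$$E(U_ig^2)\le C_1\mathcal D[\chi_{i,k}](g)+C_1\epsilon_kEg^2.$$

**Proof.** For $x+y=z$ we have
$$g(\zeta+e_z)^2\le2(\nabla_{xy}g(\zeta))^2+2g(\zeta+e_x+e_y)^2.$$
Average this over the balanced pairs, with weights $a_xa_y$. By (2.2) and (2.3), for $L<z\le X_{k-1}$,
$$E(n_zg^2)\le C\mathcal D[\chi_01\{x+y=z\}]+\frac C{s_kA_z}\sum_{\substack{x+y=z\\\text{balanced}}}E(n_xn_yg^2).$$
Put $S(t)=E\big(g^2\sum_{x>t}(x/L)^in_x\big)$. Multiply the last inequality by $(z/L)^i$ and sum over $z>t$. In every partition, $\sum_{y\ge x/2}n_y\le4s_kN/x$. Moreover, $N/(xA_x)\le C(L/x)^{1+p_1}$ for $x\ge L$. Hence, for $t\ge X_k/3$,
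$$S(t)\le C\mathcal D[\chi_{i,k}]+C(L/t)^{1+p_1}S(t/3).$$
Use this with $t=X_k$ and $t=X_k/3$, and note that $S(X_k/9)\le2M_kEg^2$. The claim follows, because $M_k(L/X_k)^{2+2p_1}=\epsilon_k^8$. ∎

At the last level we merge all the groups, one at a time.

**Lemma 7.** *In a system of level $k_*$ with $1/4\le\rho\le2$, we have $\operatorname{Var}f\le C\mathcal D[\chi_+]$.*

**Proof.** Here $m\le4M_*L$, so $\Lambda:=\sum_{x\le m}b_x\le C$. List the groups with a size-biased one first. This gives
$$\operatorname{Var}f\le E(f-f(e_m))^2=\frac1{c_m(b)}\sum_{n\ge2}\frac1{(n-1)!}\sum_{x_1+\dots+x_n=m}\frac{x_1}m\prod_{j=1}^nb_{x_j}\Big(f\Big(\sum_je_{x_j}\Big)-f(e_m)\Big)^2.$$
The last difference is the sum, over $1\le i<n$, of the terms $\nabla_{xy}f(\zeta)$ with
$$x=x_1+\dots+x_i,\qquad y=x_{i+1},\qquad \zeta=\sum_{j>i+1}e_{x_j}.$$
The Cauchy–Schwarz inequality costs a factor $n-1$, and $(n-2)!\ge(i-1)!\,(n-i-1)!$. By (A),
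$$\sum_{x_1+\dots+x_i=x}x_1b_{x_1}\cdots b_{x_i}\le\kappa\Lambda^{i-1}s_{k_*}xa_x. \tag{4.3}$$
The sum over $x_{i+2},\dots,x_n$, with the factor $1/(n-i-1)!$, produces the weights $W_b(\zeta)$. Summing over $i$, we obtain $\operatorname{Var}f\le\kappa e^\Lambda\rho^{-1}\mathcal D[\chi_+]$. ∎

We can now prove the first basic inequality.

**Proposition 1.** *In a system of any level $k\le k_*$ with $1/2\le\rho\le3/2$,*
$$\operatorname{Var}f\le C\,\mathcal D[\chi_++\chi_0](f).$$

**Proof.** Let $\Theta_k=\chi_++\sum_{k\le j<k_*}\chi_{0,j}$. We show by downward induction that $\operatorname{Var}f\le K_k\mathcal D[\Theta_k]$ at level $k$ whenever $|\rho-1|\le1/2+\delta_k$. Lemma 7 gives this for $k=k_*$, with a constant $K_{k_*}\ge C_1$.

Let $k<k_*$, $\mathcal G=\{U_0=0\}$ and $g=f-E(f\mid\mathcal G)$. Conditioning on $\mathcal G$ gives the system $(s_k,X_k,m)$. Call its form $\mathcal D'$. Lemma 5, the induction hypothesis and (2.4) yield
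$$\operatorname{Var}(f\mid\mathcal G)\le(1+C\epsilon_k)K_{k+1}\mathcal D'[\Theta_{k+1}].$$
Here the factor $2$ of Lemma 5 has cancelled the factor $1/2$ in (2.4). By (2.4) again, $\Pr(\mathcal G)\mathcal D'\le\mathcal D$. Hence, by Lemma 6,
$$Eg^2\le\Pr(\mathcal G)\operatorname{Var}(f\mid\mathcal G)+E(U_0g^2)\le(1+C\epsilon_k)K_{k+1}\mathcal D[\Theta_k]+C_1\epsilon_kEg^2.$$
So we may take $K_k=(1+C\epsilon_k)K_{k+1}$, with a larger $C$. These constants are bounded, since $\delta_{k_*}\le1/4$. It remains to apply (4.1). ∎

For the entropy we must also follow systems whose density has dropped because large groups took away the mass. We use Rothaus's inequality [20, Lemma 5.1.4], which states that $\operatorname{Ent}(g+t)^2\le\operatorname{Ent}g^2+2Eg^2$ for every constant $t$. On a finite probability space with law $\pi$ we have $\pi g^2\le Eg^2$ pointwise. Hence, for every constant $t$,
$$\operatorname{Ent}f^2\le E\big[(f-t)^2\big(2+\log(1/\pi)\big)\big]. \tag{4.4}$$

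In a system $(s_k,X,m)$ with $\rho\le2$ we also have
$$c_m(b)\le e^{CM_k},\qquad W_b(\eta)\ge e^{-C\ell\#\eta}, \tag{4.5}$$
the latter for all $\eta$ with $|\eta|\le m$ and no group larger than $X$. The first bound follows from $c_m(b)\le\exp(m/L+\sum b_xe^{-x/L})$. The second follows from $n_x!\le n_x^{n_x}$ and $b_x/n_x\ge A_x/(2N)\ge\gamma L^{-1-p_2}$.

**Lemma 8.** *In a system $(s_k,X,m)$ with $X\ge2L$ and $\rho\le2$,*
$$\operatorname{Ent}f^2\le C\ell\big(\mathcal D[\chi_c]+M_k\operatorname{Var}f\big).$$

**Proof.** Let $g=f-Ef$. By (4.4) and (4.5), $\operatorname{Ent}f^2\le C\ell E[(M_k+\#\eta)g^2]$. Let $n$ be the number of groups of size at most $L$, so that $\#\eta\le n+2M_k$. Compare each pair of such groups with their union. By (2.2) and (2.3),
$$E[n(n-1)g^2]\le2M_k\mathcal D[\chi_c]+C\sum_{z\le2L}s_kA_zE(n_zg^2)\le2M_k\mathcal D[\chi_c]+CM_kE[\#\eta\,g^2].$$
Since $(\#\eta)^2\le2n(n-1)+2\#\eta+8M_k^2$, absorbing the terms linear in $\#\eta$ gives
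$$E[(\#\eta)^2g^2]\le CM_k\mathcal D[\chi_c]+CM_k^2Eg^2.$$
Now use $\#\eta\le M_k+(\#\eta)^2/M_k$. ∎

**Lemma 9.** *In a system of level $k$ with $1/2\le\rho\le2$, let $\xi$ consist of the groups larger than $X_k$. For $f\ge0$ put $\bar f(\xi)=E(f^2\mid\xi)^{1/2}$ and $g=f-\bar f(\emptyset)$. Then*
$$\operatorname{Ent}\bar f^2\le C\ell\,E(U_1g^2),\qquad Eg^2\le3\operatorname{Var}f.$$

**Proof.** Let $\pi$ be the law of $\xi$. Lemma 6, applied to a constant, gives $\pi(\emptyset)\ge1/2$. For $t\ge0$ the triangle inequality gives
$$(\bar f(\xi)-t)^2\le E((f-t)^2\mid\xi).$$
Taking $\xi=\emptyset$ and $t=Ef$ proves the second claim.

For the first, apply (4.4) to $\bar f$ with $t=\bar f(\emptyset)$. Since $U_1=|\xi|/L$, it suffices to show that $\pi(\xi)\ge e^{-C\ell w/L}$ when $w=|\xi|>0$. With $b'_x=b_x1\{x\le X_k\}$,
$$\pi(\xi)=\pi(\emptyset)\,W_b(\xi)\,\frac{c_{m-w}(b')}{c_m(b')}.$$
By (4.5), $W_b(\xi)\ge e^{-C\ell w/L}$. If $w\le m/2$, the last ratio is at least $e^{-Cw/L}$, by $\lceil w/L\rceil$ applications of (3.6).

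If $w>m/2$, then $w/L\ge M_k/4$. Partition $m-w$ into groups of size $L$ and at most one smaller group. Then (4.5) shows that the ratio is at least $e^{-C\ell M_k}$, which is enough. ∎

**Proposition 2.** *Under $\mu_N$,*
$$\operatorname{Ent}f^2\le C\ell\,\mathcal D[\chi_c+\chi_1](f).$$

**Proof.** We may assume $f\ge0$. Let $\Theta_k=\chi_c+\chi_0+2C_1\sum_{k\le j<k_*}\chi_{1,j}$. We prove by downward induction that, at level $k$ and for all $0\le\rho\le1+\delta_k$,
$$\operatorname{Ent}f^2\le K_k\ell\,\big(\mathcal D[\Theta_k]+(1-\delta_k-\rho)_+M_k\operatorname{Var}f\big). \tag{4.6}$$
Here $K_{k_*}$ is a large constant and $K_k=(1+C\epsilon_k)K_{k+1}$. For $\mu_N$ the last term vanishes, so (4.6) and (4.1) imply the proposition.

If $\rho<1/2$, then $1-\delta_k-\rho\ge1/4$, and (4.6) follows from Lemma 8. If $k=k_*$ and $\rho\ge1/2$, it follows from Lemma 8 and Proposition 1, since $\chi_+\le C\chi_c$.

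Now let $k<k_*$ and $\rho\ge1/2$, and use the notation of Lemma 9. Given $\xi$, the other groups form the system $(s_k,X_k,m-|\xi|)$, of density $\rho_\xi=\rho-U_1/M_k$. With $K'=(1+C\epsilon_k)K_{k+1}$, we claim that
$$\operatorname{Ent}(f^2\mid\xi)\le K'\ell\,\big(\mathcal D_\xi[\Theta_{k+1}]+(1-\delta_k-\rho_\xi)_+M_k\operatorname{Var}(f\mid\xi)\big). \tag{4.7}$$
For $\rho_\xi<1/2$ this is again Lemma 8. Otherwise apply Lemma 5, and then (4.6) at level $k+1$. On the event $|\rho'-\rho_\xi|\le\epsilon_k$ we have
$$\rho'\le1+\delta_{k+1},\qquad (1-\delta_{k+1}-\rho')_+\le(1-\delta_k-\rho_\xi)_+.$$
So (4.7) follows from (2.4), from $2M_{k+1}=M_k$, and from the fact that conditioning reduces the variance on average.

We average (4.7) over $\xi$. We use (2.4) and the relations
$$\operatorname{Ent}f^2=\operatorname{Ent}\bar f^2+E\operatorname{Ent}(f^2\mid\xi),\qquad E[U_1\operatorname{Var}(f\mid\xi)]\le E(U_1g^2).$$
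As $K'$ exceeds the constant of Lemma 9, we obtain
$$\operatorname{Ent}f^2\le K'\ell\,\big(\mathcal D[\Theta_{k+1}]+(1-\delta_k-\rho)_+M_k\operatorname{Var}f+2E(U_1g^2)\big).$$
By Lemmas 6 and 9 and Proposition 1,
$$2E(U_1g^2)\le2C_1\mathcal D[\chi_{1,k}]+C\epsilon_k\mathcal D[\chi_c+\chi_0].$$
This proves (4.6). ∎

## 5. The asymptotic order of the relaxation time

By (A) and (K), $\psi$ changes by a bounded factor when one of its arguments does, and $\sum_{k\le n}\psi(j,k)a_k\asymp\psi(j,n)A_n$. Since $\sigma_N\asymp1/L$, it follows that
$$v(j)\asymp\psi(j,j)A_j\quad(j\ge2),\qquad \lambda(j)\asymp\psi(j,j\vee L)A_{j\vee L}. \tag{5.1}$$
In particular, $\lambda(j)\asymp\lambda(k)$ when $j\asymp k$.

**Theorem 1.** *Under (A) and (K),*
$$t_{\rm rel}\asymp\max_{1\le j\le N}\frac1{\lambda(j)}.$$

**Proof.** Let $\lambda_*=\min_{j\le N}\lambda(j)$, and let $x\le y$ with $z=x+y\le N$. If $z\le4M_*L$, then (K) and (5.1) give
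$$\psi(x,y)\ge\gamma\frac yL\psi(x,L)\ge\gamma\frac zN\lambda(x).$$
If the pair is balanced and $z>L$, then
$$\psi(x,y)\asymp\lambda(z)/A_z. \tag{5.2}$$
Thus $\psi\ge\gamma\lambda_*(\chi_++\chi_0)$, and Proposition 1 gives $t_{\rm rel}\le C/\lambda_*$.

For the converse, take $f=n_j$ with $j_0\le j\le N/2$, where $j_0$ is a large constant. By reversibility, $\mathcal E(n_j)$ may be computed from the transitions that decrease $n_j$. They decrease it by at most $2$. So, by (2.3),
$$\mathcal E(n_j)\le2\bar q_j\Big(v(j)+E'\sum_k\psi(j,k)n_k\Big),$$
where $E'$ refers to $\mu_{N-j}$. For $k\le L$, (3.6) gives $E'n_k\le Ca_k$. By (K), the terms with $k>L$ add up to at most $\kappa M\psi(j,L)$. Hence $\mathcal E(n_j)\le C\bar q_j\lambda(j)$.

It remains to show that $\operatorname{Var}n_j\ge\bar q_j/2$. Here $B=L\sqrt M$. If $j\le\omega_0B$, then (2.3) and (3.2) give
$$\operatorname{Var}n_j\ge\bar q_j-Cq_j^2u_j^2.$$
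By (2.1), $q_ju_j^2\le C/j$, which suffices for large $j_0$. If $j>\omega_0B$, then Lemma 2 gives $\bar q_j\le Cq_j\le CMe^{-\gamma\sqrt M}\le1/2$, and $\operatorname{Var}n_j\ge\bar q_j-\bar q_j^2$.

Thus $t_{\rm rel}\ge\gamma/\lambda(j)$ for $j_0\le j\le N/2$. By (5.1) this extends to all $j\le N$. ∎

**Theorem 2.** *Assume (A) and (K), and let $\psi_*=\min_{i,j\le L}\psi(i,j)$. Then*
$$\gamma\max_{L\le j\le N}\frac{\ell+j/L}{\lambda(j)}\ \le\ t_{\rm LS}\ \le\ C\ell\Big(\frac1{M\psi_*}+\max_{L\le j\le N}\frac{j/L}{\lambda(j)}\Big).$$

**Proof.** The upper bound follows from Proposition 2, from (5.2), and from $\psi\ge\gamma M\psi_*\chi_c$.

For the lower bound it suffices, by (5.1), to treat $j_0L\le j\le N/2$ with $j_0$ large. Let $n=\lfloor N/j\rfloor$. Let $\eta$ consist of $n-1$ groups of size $j$ and one further group, whose size lies in $[j,2j)$. Since $n\le M\le CA_j$, the total rate of leaving $\eta$ is at most
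$$C\big(nv(j)+n^2\psi(j,j)\big)\le Cn\lambda(j).$$
By Lemma 3, $c_N\ge\gamma B^{-1}e^{N\sigma_N}\ge e^{\gamma M}$. On the other hand,
$$W_a(\eta)\le(Ca_j/n)^n\le\big(C(j/L)^{p_2}/L\big)^n.$$
As $n\le ML/j$, for large $j_0$ we get $\log(1/\mu_N(\eta))\ge\gamma n(j/L+\log L)$. Now take for $f$ the indicator of $\eta$. ∎

The relative entropy of the process decays at a rate at least $1/t_{\rm LS}$ (see [21]). By (4.5), it is initially at most $CN\ell$. By Pinsker's inequality, the total variation mixing time is therefore at most $Ct_{\rm LS}\log N$.

**Example 1.** Let $a,\psi$ be as in (1.2), with $p>0$ and $-p<\alpha,\beta\le1$. Then $L\asymp N^{1/(p+1)}$. By (5.1), $\lambda(j)\asymp j^\alpha L^{\beta+p}$ for $j\le L$, and $\lambda(j)\asymp j^{\alpha+\beta+p}$ for $j\ge L$. This proves (1.4). In particular, the gap has order $N^{p/(p+1)}$ when $\psi\equiv1$, and order $N^{\min(p,1)/(p+1)}$ when $\phi\equiv1$.

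If moreover $\alpha\le0$ and $1-p\le\alpha+\beta\le0$, the bounds of Theorem 2 match, and
$$t_{\rm LS}\asymp t_{\rm rel}\log N.$$
For $p\ge1$ this covers $\psi\equiv1$, $\phi\equiv1$ and Smoluchowski's Brownian kernel $(i^{1/3}+j^{1/3})(i^{-1/3}+j^{-1/3})$.

**Example 2 (thermodynamic limit).** Fix functions $\bar a,\bar\psi$ satisfying (A) and (K), and a mass density $\varrho>0$. In the volume $V=N/\varrho$ take $a=V\bar a$ and $\psi=\bar\psi/V$. Then $\phi$ and $v$ do not depend on $N$. Moreover $L\asymp1$, $M\psi_*\asymp1$, and $\lambda(j)\asymp v(j)$ for $j\ge2$. Hence
$$t_{\rm rel}\asymp\max_{2\le j\le N}\frac1{v(j)},\qquad t_{\rm LS}\asymp\max_{2\le j\le N}\frac j{v(j)}. \tag{5.3}$$

The equilibrium of the corresponding coagulation–fragmentation equation is $q_j=\bar a_je^{-\sigma j}$, where now $\sum_{j\ge1}jq_j=\varrho$.

**Corollary 1.** *In Example 2 suppose that $\inf_{j\ge2}v(j)/j>0$. There is a constant $K$, depending only on $\bar a,\bar\psi,\varrho$, such that every sequence $r\ge0$ with $\sum jr_j=\varrho$ satisfies*
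$$\sum_j\Big(r_j\log\frac{r_j}{q_j}-r_j+q_j\Big)\le K\sum_{i,j}\Big(\sqrt{\bar\psi(i,j)r_ir_j}-\sqrt{\phi(i,j)r_{i+j}}\Big)^2. \tag{5.4}$$

**Proof.** Denote the two sums by $\mathcal H(r)$ and $D(r)$. Suppose first that $r$ has finite support and $r_1>0$. The variable $Y$ with means $Vr$ is a sum of $N$ independent copies of a variable with mean $1$, finite variance and span $1$. By Gnedenko's local limit theorem,
$$c_{N-w}(Vr)\sim\text{const}\cdot N^{-1/2}e^{V\sum r_j}$$
for each fixed $w$, with a constant independent of $w$. The same holds for $q$.

Note that $\mu_N=\mu_{Vq,N}$, and take $f^2=\mu_{Vr,N}/\mu_N$. By (2.3) and (1.1),
$$\operatorname{Ent}f^2=\sum_jVr_j\frac{c_{N-j}(Vr)}{c_N(Vr)}\log\frac{r_j}{q_j}+\log\frac{c_N(Vq)}{c_N(Vr)}=V\big(\mathcal H(r)+o(1)\big),$$
$$\mathcal E(f)=\frac V2\sum_{i,j}\frac{c_{N-i-j}(Vr)}{c_N(Vr)}\Big(\sqrt{\bar\psi(i,j)r_ir_j}-\sqrt{\phi(i,j)r_{i+j}}\Big)^2=\frac V2\big(D(r)+o(1)\big).$$
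Both sums have finitely many nonzero terms. Since $t_{\rm LS}$ is bounded by (5.3), we obtain (5.4).

For general $r$ we may assume that $D(r)<\infty$. As $\bar\psi(i,j)\le Cij$, the series $\sum\bar\psi(i,j)r_ir_j$ converges, and hence so does $\sum\phi(i,j)r_{i+j}$. Replace $r_j$ by $(1-1/n)r_j1\{j\le n\}$, and add the missing mass to $r_1$. Now let $n\to\infty$, using dominated convergence for $D$ and Fatou's lemma for $\mathcal H$. ∎

**Remark.** Since $(t-t')\log(t/t')\ge4(\sqrt t-\sqrt{t'})^2$, the entropy production of the equation is at least $2D(r)$. So every mass-conserving solution that satisfies the entropy identity converges exponentially to $q$. The rate depends on the initial state only through its mass.

## 6. The case $p\le0$

Here the local limit theorem of Section 3 is not available, but halving is no longer needed. In this section $a$ and $\psi$ are fixed, and the constants may depend on them.

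For $p=0$ we use the next lemma. It is a Poisson counterpart of the Poincaré inequality for monotone subsets of the cube, due to Fei and Ferreira Pinto [22]; see also [23].

**Lemma 10.** *Let $\xi$ have independent Poisson counts with means $a_y$, $y<N$, and let $\mathcal A=\{|\xi|<N\}$. For every function $g$ on $\mathcal A$,*
$$\Pr(\mathcal A)^2\operatorname{Var}(g\mid\mathcal A)\le6\sum_ya_y\,E\big[(g(\xi+e_y)-g(\xi))^2\,1\{\xi+e_y\in\mathcal A\}\ \big|\ \mathcal A\big].$$

**Proof.** Reveal the groups at independent uniform times in $[0,1]$, and let $\xi_t$ be the part revealed by time $t$. Put $h=\Pr(\mathcal A\mid\xi_t)$. Let $\pi$ be the law of $\xi$ given $\xi_t$ and $\mathcal A$, and let $F,S$ be the mean and variance of $g$ under $\pi$.

For a given $y$, put $\theta=\pi(\xi+e_y\in\mathcal A)$, and let $\pi'$ be $\pi$ conditioned on this event. Under $\pi'$, let $F',S'$ be the mean and variance of $g(\xi)$, and $F'',S''$ those of $g(\xi+e_y)$. Let $D$ be the mean square, under $\pi'$, of the difference of these two variables.

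Conditionally on $\mathcal A$, a group of size $y$ is revealed at rate $a_y\theta$. The triple $(h,F,S)$ then jumps to $(\theta h,F'',S'')$. Between jumps $\dot h=h\sum a_y(1-\theta)$. The drift of $S$ is $-\sum a_y\theta(F''-F)^2$. So $h^2S$ has drift
$$h^2\sum_ya_y\big[2(1-\theta)S-\theta(F''-F)^2-\theta(1-\theta^2)S''\big].$$
Decomposition of the variance gives
$$(1-\theta)S\ge\theta(1-\theta)S'+\theta(F'-F)^2.$$
Since $|F''-F'|\le\sqrt D$ and $\sqrt{S''}\le\sqrt{S'}+\sqrt D$, we also have
$$(F''-F)^2\le2(F'-F)^2+2D,\qquad (1-\theta^2)S''\le2(1-\theta)S'+4D.$$
Hence the drift is at least $-6\sum a_y\theta D$. Integrate over $[0,1]$, and note that $S=0$ at time $1$. ∎

**Theorem 3.** *Let (1.2) hold with $p\le0$, $\alpha\ge0$ and $0<\beta\le1$. Then $t_{\rm rel}\asymp N^{-\beta}$.*

**Proof.** We first show that
$$\operatorname{Var}f\le C\mathcal D\Big[\frac{x+y}N\Big](f)\quad\text{under }\mu_N,\qquad c_n\asymp c_N\quad(N/2\le n\le N). \tag{6.1}$$

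If $p<0$, then $a*a\le Ca$, and so $a^{*i}\le C^{i-1}a$. This gives $c_n\asymp a_n$. It also provides a substitute for (4.3), so the proof of Lemma 7 applies to $\mu_N$ itself.

If $p=0$, then $A_x\asymp1$. In Lemma 10, the groups of size at most $\varepsilon N$ have expected mass at most $C\varepsilon N$. For fixed $\varepsilon$, there are no other groups with probability bounded below. Hence $\Pr(\mathcal A)\ge\gamma$. By (2.3), for any $G$ on $\Omega_N$,
$$EG=\frac1{Nc_N}\sum_{\xi\in\mathcal A}A_{N-|\xi|}W_a(\xi)\,G(\xi+e_{N-|\xi|}).$$
Taking $G=1$ gives $Nc_N\asymp\sum_{\xi\in\mathcal A}W_a(\xi)\asymp\exp\sum_{x<N}a_x$, which proves the second part of (6.1).

The same identity gives $\operatorname{Var}f\le C\operatorname{Var}(g\mid\mathcal A)$ for $g(\xi)=f(\xi+e_{N-|\xi|})$. Here $g(\xi+e_y)-g(\xi)=\nabla_{xy}f(\xi)$, with $x=N-|\xi|-y$. As $xa_x\asymp1$, Lemma 10 proves the first part of (6.1).

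For $x+y\le N$ we have $\psi(x,y)\ge\gamma N^\beta(x+y)/N$. So (6.1) gives $t_{\rm rel}\le CN^{-\beta}$.

For the converse take $f=n_1$. Fewer than three groups are larger than $N/3$. Hence, by (2.3) and (6.1),
$$\mathcal E(n_1)\le C\sum_{k\le N/3}k^{\beta+p-1}+CN^\beta\le CN^\beta.$$
The $i$-th factorial moment of $n_1$ is $a_1^ic_{N-i}/c_N$. For each fixed $i$ it stays bounded away from $0$ and $\infty$. Suppose that $\operatorname{Var}n_1\to0$ along a subsequence. Along a further subsequence, $n_1$ would converge, with all its moments, to an integer $i_0$. Its factorial moment of order $i_0+1$ would then tend to $0$, a contradiction. Thus $\operatorname{Var}n_1\ge\gamma$. ∎

**Concluding remark.** Formula (1.3) needs some restriction on the growth of $\psi$. Take $a_j=j^{p-1}$ with $p>0$, and $\psi=\max(i,j)^\beta$ with $\beta>p+2$. The state consisting of $N$ singletons is left at rate $\binom N2$, so the gap is $O(N^2)$. But $\min_j\lambda(j)\asymp N^{(\beta+p)/(p+1)}$ is of larger order. The slowest mode then lies far from equilibrium.

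We have not determined the order of $t_{\rm LS}$ where the two bounds of Theorem 2 differ. The question whether these processes exhibit cutoff is also left open.
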